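\documentclass[a4paper]{jpconf}

\usepackage{amsmath,amssymb}
\def\bC{\mathbb{C}}
\def\bZ{\mathbb{Z}}
\def\End{\mathop{\rm End}\nolimits}
\def\Mat{\mathop{\rm Mat}\nolimits}
\def\sgn{\mathop{\rm sgn}\nolimits}

\begin{document}

\title{Uniqueness of the external, family and color algebras of multi-spinor fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In Sogami's triplet algebra, the threefold tensor power of the Dirac algebra, spacetime, family and color attributes are carried by commuting subalgebras which are closed under permutations of the three spinor indices. We prove that this closure determines the decomposition. For every odd $n\geq3$, the $n$-fold tensor power of the four dimensional Dirac algebra has exactly one factorization into indecomposable permutation-closed matrix algebras, up to a permutation-invariant change of basis. Its internal part consists of two isomorphic factors, so that no choice of $n$ supplies a third factor for electroweak isospin. The modes of each factor are classified, and a trio of modes occurs only for $n=3$. Four is the largest even spacetime dimension in which the factorization is unique for all odd $n$. For spinors with $d=2^m$ components we prove uniqueness when $n\geq C_1d^3\log_2d$ and construct further factorizations when $n\leq d/C_2$, with absolute constants $C_1$ and $C_2$.
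\end{abstract}

\section{Introduction}
Besides spin and chirality, quarks and leptons carry family and color labels. Sogami~\cite{Sogami1} accommodated all of them in the triplet algebra, the threefold tensor power of the Dirac algebra. He split it into an external algebra, fixed by the group S$_3$ permuting the spinor indices, and two internal algebras for family and color, each with a ``trio plus solo'' pattern of modes. Closure under S$_3$ later became part of his criterion for a subalgebra to be physical~\cite{Sogami2}. These works exhibit one decomposition, built from a chosen pair of Pauli algebras. They do not show that there is no other, or that a different number of spinor indices would not serve better. Here we settle both questions.

Let spacetime have dimension $D=2m$, so that a Dirac spinor has $d=2^m$ components, and let $A_n$ be the $n$-fold tensor power of the Dirac algebra. We call $n$ the {\it rank}. A {\it factor} is a subalgebra of $A_n$ which contains the identity, is closed under Hermite conjugation and under S$_n$, and is isomorphic to a full matrix algebra. A {\it factorization} of a factor $B$ is a set of mutually commuting non-scalar factors generating $B$. A non-scalar factor is {\it prime} if it has no factorization into two. Factorizations of $B$ are {\it equivalent} if they are conjugate by an S$_n$-invariant unitary element of $B$, and uniqueness always means uniqueness up to this equivalence.

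An invariant external algebra exists only for odd rank. For odd $n\geq3$ we prove the following three results.

(I) {\it For $D=4$ the algebra $A_n$ has a unique factorization into primes. Two of the primes are $2\times2$ matrix algebras and generate the external algebra. The other two, the family and color algebras, are isomorphic and have $2^{n-1}$ modes each.}

(II) {\it If S$_n$ permutes a complete set of modes of the family or color algebra faithfully, the modes fall into multiplets of sizes $\binom{n}{0},\binom{n}{1},\dots,\binom{n}{(n-1)/2}$. A trio occurs only for $n=3$, and it is accompanied by exactly one solo.}

(III) {\it The prime factorization of $A_n$ is unique for all odd $n$ if and only if $D\leq4$, and that of the internal algebra if and only if $D\leq6$. There are absolute constants $C_1,C_2$ such that, in every even dimension, both are unique when $n\geq C_1md^3$ and neither is unique when $n\leq d/C_2$.}

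The internal states carry a representation of S$_n$ known in combinatorics as a generalized parking space, whose existence was studied by Haiman~\cite{Haiman} and by Ito and Okada~\cite{ItoOkada}. Our results concern its tensor factorizations, of which we know no earlier classification. Rajan's unique factorization theorem~\cite{Rajan} is similar in spirit, but treats irreducible representations of simple Lie algebras. Here the group is finite and the representations are reducible.

We extend Sogami's construction to odd rank and translate factorizations into characters in \S 2. Results (I) and (II) are proved in \S 3 and \S 4. Uniqueness for large rank is derived in \S 5 and \S 6. The counterexamples which complete (III) are constructed in \S 7, and the consequences for the multi-spinor formalism are discussed in \S 8.

\section{Multi-spinor algebra and subalgebras for external and internal attributes}
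Write $V=\bC^d$ and $A_n=\End(V^{\otimes n})$. A permutation $g$ with $c(g)$ cycles, fixed points included, acts on $V^{\otimes n}$ by a unitary operator $R(g)$ with trace $d^{c(g)}$. We put
\begin{equation}
 \varphi_a(g)=a^{c(g)-1}.
\end{equation}

A factor $B$ determines a splitting $V^{\otimes n}=X\otimes Y$ with $B=\End X$, and its centralizer $\End Y$ is again a factor. A transposition $s$ acts on $B$ as conjugation by a unitary $\alpha(s)\in B$. Its square is a scalar, so we can arrange that $\alpha(s)^2=1$, which fixes $\alpha(s)$ up to sign. Now $R(s)=\alpha(s)\otimes\beta(s)$ for some $\beta(s)$, and $R(s)$ has nonzero trace. The trace of $\alpha(s)$ is therefore a nonzero real number, and we choose it positive. Since this normalization is unique,
\begin{equation}
 \alpha(s)\alpha(s')\alpha(s)=\alpha(ss's)
\end{equation}
for all transpositions $s,s'$. These identities imply the Coxeter relations, so $\alpha$ extends to a representation of S$_n$. We call its character the {\it character of $B$}.

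The same uniqueness shows that, in any factorization of $B$, the representation of $B$ is the tensor product of those of the factors. If two factorizations have the same characters, the tensor product of unitary intertwiners between corresponding factors is an equivalence. Conversely, equivalent factorizations have the same characters, and an expression of the representation of $B$ as a tensor product defines a factorization. Thus {\it the classes of factorizations of $B$ correspond to the ways of writing its character as a product of characters of degree greater than one which are positive on transpositions.}

A copy of the Dirac algebra whose elements are all invariant has the constant character $d$. Its centralizer has the character $\varphi_d$, and so such a copy is unique up to equivalence. The function $\varphi_k$ is a character of S$_n$ if and only if $k$ and $n$ are coprime~\cite{ItoOkada}. Even rank is therefore excluded, and from now on $n\geq3$ is odd.

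Label the standard basis of $(\bC^2)^{\otimes n}$ by the subsets $T$ of $\{1,\dots,n\}$. A subset and its complement $T^c$ have sizes of opposite parity. Hence the map
\begin{equation}
 T\longmapsto\bigl(\,|T|\bmod 2,\ \{T,T^c\}\,\bigr)
\end{equation}
gives an isomorphism $(\bC^2)^{\otimes n}=\bC^2\otimes W$, where S$_n$ acts trivially on $\bC^2$ and permutes the orthonormal basis of unordered pairs $\{T,T^c\}$ of $W$. The character of $W$ is $\varphi_2$. Writing $V=(\bC^2)^{\otimes m}$, we obtain the factorization
\begin{equation}
 A_n=A_{ex}\otimes A_{in},\qquad
 A_{ex}=\Mat_2^{\otimes m},\qquad
 A_{in}=(\End W)^{\otimes m}.
 \label{standard}
\end{equation}
Each $\Mat_2$ is generated by $\sigma_3^{\otimes n}$, which measures the parity of $|T|$, and $\sigma_1^{\otimes n}$, which replaces $T$ by $T^c$. Choose the $\gamma_\mu$ proportional to tensor products of Pauli matrices. Then the operators $\Gamma_\mu=\gamma_\mu^{\otimes n}$ lie in $A_{ex}$ and obey the Clifford relations, so they generate it.

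For $D=4$ and $n=3$, take the two Pauli algebras to be $\{\gamma_0,\,i\gamma_0\gamma_5,\,\gamma_5\}$ and $\{i\gamma_2\gamma_3,\,i\gamma_3\gamma_1,\,i\gamma_1\gamma_2\}$. The projections on the basis vectors of the two copies of $W$ are then the family and color projections $\Pi_i$ and $\Lambda_a$ of~\cite{Sogami1}. The trio and solo algebras of that paper are the $3\times3$ and $1\times1$ diagonal blocks of $\End W$. Our $A_{in}$, the centralizer of $A_{ex}$, is the internal algebra as defined in its last section.

Let us call a character {\it standard} if it equals $k\varphi_a$, where $k$ and $a$ are positive divisors of $d$. A factor with standard character is conjugate, by an invariant unitary, to a partial product in (\ref{standard}). It can be prime only if its character is $2$ or $\varphi_2$. Moreover, the function $2^i\varphi_2^j$ determines $i$ and $j$. Conversely, every factorization can be refined into primes. We conclude that {\it the prime factorization of $A_n$, or of $A_{in}$, is unique and is given by (\ref{standard}) when every factor contained in it has standard character.}

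The problem is thereby reduced to the equation
\begin{equation}
 \chi(g)\,\psi(g)=d^{c(g)}
 \label{main}
\end{equation}
for two characters of S$_n$. Characters of S$_n$ take integer values. Hence all values of $\chi$ and $\psi$ have the form $\pm2^j$, and their moduli are at most $d^{c(g)}$. If one of the two is standard, so is the other.

\section{Uniqueness of the family and color algebras in four dimensions}
We use the power sums $p_l$, the elementary and complete symmetric functions $e_l$ and $h_l$, and the Schur functions $s_\lambda$ in variables $\xi_1,\xi_2,\dots$, as in~\cite{Macdonald}. A character $\chi$ defines a linear form on symmetric functions of degree $n$ by
\begin{equation}
 \chi[p_z]=\chi(z),\qquad p_z=p_{z_1}\cdots p_{z_c},
\end{equation}
where $z=(z_1,\dots,z_c)$ is a cycle type. Then $\chi[s_\lambda]$ is the multiplicity of the Young diagram $\lambda$ in $\chi$. In particular, $\chi[f]$ is an integer whenever $f$ has integer coefficients. All diagrams of $\chi$ have at most $a$ rows if and only if the antisymmetrizer on $a+1$ letters acts as zero. In that case $\chi[f]$ depends only on the restriction of $f$ to $a$ variables.

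Let $x_2$ and $x_3$ be the values of $\chi/\chi(1)$ on a transposition and on a 3-cycle, and define $y_2$ and $y_3$ from $\psi$ in the same way. These numbers have the form $\pm2^{-j}$ with $j\geq0$, and $x_2,y_2>0$. From (\ref{main}) and the trace of the antisymmetrizer on three letters, we have
\begin{equation}
 x_2y_2=d^{-1},\qquad x_3y_3=d^{-2},\qquad
 1-3x_2+2x_3\geq0,\qquad 1-3y_2+2y_3\geq0.
 \label{low}
\end{equation}

We first show that two values can determine the whole character:
\begin{equation}
 x_2=\tfrac12,\quad x_3=\tfrac14
 \quad\Longrightarrow\quad \chi=k\varphi_2\ \ \mbox{with}\ \ k\mid d .
 \label{tworow}
\end{equation}
Under this hypothesis the antisymmetrizer on three letters vanishes, so two variables suffice. Put $\xi_{1,2}=1\pm\sqrt w$. This identifies the homogeneous symmetric polynomials of degree $n$ with the polynomials in $w$ of degree at most $(n-1)/2$. The functions $P_l=p_l/2$ become
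\begin{equation}
 P_1=1,\qquad P_2=1+w,\qquad P_3=1+3w,\qquad P_5=1+10w+5w^2.
\end{equation}
The form $U=2^n\chi/\chi(1)$ satisfies $U[1]=1$ and $U[w]=2x_2-1=0$. Its value on every product $P_z=P_{z_1}\cdots P_{z_c}$ lies in $\pm2^{\bZ}$.

Suppose that $\delta=U[w^j]\neq0$ for some $j\geq2$, and take the least such $j$. Since $2j+1\leq n$, the three numbers
\begin{equation}
 U[P_2^{\,j}]=1+\delta,\qquad
 U[P_3P_2^{\,j-1}]=1+3\delta,\qquad
 U[P_5P_2^{\,j-2}]=1+5\delta
\end{equation}
belong to cycle types of S$_n$ and lie in $\pm2^{\bZ}$. The first and the last add up to twice the second. If the sum of two distinct elements of $\pm2^{\bZ}$ lies in $\pm2^{\bZ}$, their ratio is $-2$ or $-1/2$. This gives $\delta=-3/11$ or $\delta=-3/7$, and in neither case is $1+\delta$ in $\pm2^{\bZ}$. Hence $U$ is evaluation at $w=0$, and $\chi=k\varphi_2$ with $k>0$. Evaluating (\ref{main}) on an $n$-cycle shows that $k$ divides $d$, which proves (\ref{tworow}).

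If $x_2=1$, all transpositions act trivially. Then $\chi$ is a constant dividing $d$, and both characters are standard. The same holds if $y_2=1$. For $d=2$ there is no other case. For $d=4$ the remaining case is $x_2=y_2=1/2$. Here (\ref{low}) gives $x_3,y_3\geq1/4$ and $x_3y_3=1/16$. Thus $x_3=1/4$, and (\ref{tworow}) applies. We have proved (I): {\it in four dimensions the only prime factorization is}
\begin{equation}
 A_n=\Mat_2\otimes\Mat_2\otimes\End W\otimes\End W .
 \label{four}
\end{equation}
No external algebra was fixed in advance in this argument.

The internal algebra in six dimensions can be treated at the same time. Let $\chi\psi=\varphi_8$, so that both characters equal $\pm1$ on an $n$-cycle. Relations (\ref{low}) and (\ref{tworow}) apply to the pair $\chi$, $8\psi$. Apart from the cases $x_2=1$ and $y_2=1$, we may assume by symmetry that $x_2=1/2$. Then $x_3$ is $1/4$, $1/2$ or $1$. The value $1/2$ is impossible, since the values of $\chi$ on the identity and on a 3-cycle are congruent modulo 3. If $x_3=1$, the alternating group acts trivially. It contains the $n$-cycles, so $\chi(1)=1$, which contradicts $x_2=1/2$. Hence $x_3=1/4$, and {\it the prime factorization of $A_{in}$ is unique for $D=6$ and every odd $n$.}

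\section{Repetitional modes and the trio plus solo pattern}
A {\it mode system} of $\End W$ is a complete set of orthogonal projections of rank one which are permuted by S$_n$. Its orbits are the {\it multiplets}. The basis $\{T,T^c\}$ gives one such system. Labelling each pair by its smaller member, we see that
\begin{equation}
 W=\bigoplus_{j=0}^{(n-1)/2}W_j ,
 \label{Wj}
\end{equation}
where $W_j$ is the permutation representation on subsets of size $j$.

Consider any mode system. Let $v$ be a unit vector in one of its modes, let $H$ be the stabilizer of that mode, and write $gv=\epsilon(g)v$ for $g\in H$. The antisymmetrizer on any set $J$ of three letters annihilates $W\subset(\bC^2)^{\otimes n}$. Its expectation value in $v$ gives
\begin{equation}
 \sum_{g\in H\cap{\rm S}_J}\sgn(g)\,\epsilon(g)=0 .
\end{equation}
Therefore $H\cap{\rm S}_J$ contains a transposition with $\epsilon=1$ or a 3-cycle with $\epsilon\neq1$.

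Suppose first that $(123)\in H$ has $\epsilon\neq1$. No transposition in $H$ can move $1$, $2$ or $3$. Otherwise $H$ would contain all permutations of these letters, and $(123)$ would be a commutator in $H$. Taking $J=\{1,2,k\}$, we find that $(12k)\in H$ for every $k\geq3$. These cycles generate the alternating group, which has no nontrivial one dimensional representation for $n\geq5$. Hence $n=3$ and $H$ is cyclic of order three. The multiplet of $v$ then spans the two dimensional irreducible component of $W$, and S$_3$ acts trivially on its complement. The pattern is $2+1+1$. The 3-cycles fix all four modes, so the action on modes is not faithful.

In every other mode system, for each mode $v$ and each $J$, some transposition of letters of $J$ fixes $v$. Write $i\sim k$ if $i=k$ or $(ik)v=v$. This is an equivalence relation with at most two classes. The group $H$ permutes the classes, and it cannot exchange them because $n$ is odd. Consequently $H={\rm S}_j\times{\rm S}_{n-j}$ for some $j\leq(n-1)/2$, and $\epsilon=1$. The multiplet of $v$ spans a copy of $W_j$. By Young's rule, $W_j$ contains once each of the diagrams $(n-i,i)$ with $i\leq j$, so the characters of the $W_j$ are linearly independent. Comparison with (\ref{Wj}) shows that each $j$ occurs exactly once. Matching the two permuted bases defines an invariant unitary.

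Thus {\it apart from the unfaithful pattern $2+1+1$ at $n=3$, the mode system is unique up to an invariant unitary, and its multiplets have the sizes $\binom nj$, $0\leq j\leq(n-1)/2$.} For $n=3,5,7$ the patterns are
\begin{equation}
 1+3,\qquad 1+5+10,\qquad 1+7+21+35 .
\end{equation}
Every multiplet with $j\geq1$ has at least $n$ members, and (II) follows.

\section{Higher dimensions: Young diagrams of a factor}
In this section and the next, $d=2^m$ is arbitrary and $n\geq C_1md^3$. The absolute constant $C_1$ is taken large enough for the finitely many estimates below, and the constants implied by $O(\cdot)$ are absolute. We show that every solution of (\ref{main}) which is positive on transpositions is standard. It suffices to prove that $\chi$ or $\sgn\cdot\,\chi$ is standard, since the second alternative contradicts positivity. We are therefore free to multiply both characters by $\sgn$.

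Let $\lambda$ be a diagram of $\chi$, let $\mu$ be a diagram of $\psi$, and let a prime denote transposition. Then
\begin{equation}
 |\lambda\cap\mu'|\leq d .
 \label{dvir}
\end{equation}
This is the elementary half of a theorem of Dvir~\cite{Dvir}. Indeed, put $\kappa=\lambda\cap\mu'$. The restrictions of $\chi$ and $\psi$ to S$_{|\kappa|}$ contain $\kappa$ and $\kappa'$, so their product contains the sign character. But no nonzero tensor in $V^{\otimes n}$ is antisymmetric in more than $d$ indices.

Since $V^{\otimes n}$ contains symmetric tensors, $\chi$ and $\psi$ share a diagram. As $n>d^2$, its first row or its first column is longer than $d$. After multiplication by $\sgn$ we may assume that it is the row. By (\ref{dvir}), all diagrams of both characters then have at most $d$ rows.

Call a row {\it long} if it has more than $d$ boxes. Let $a$ and $b$ be the largest numbers of long rows in a diagram of $\chi$ and of $\psi$, respectively, so that $1\leq a,b\leq d$. Choosing $\mu$ with $b$ long rows in (\ref{dvir}), we find
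\begin{equation}
 \sum_i\min(\lambda_i,b)\leq d
 \label{rows}
\end{equation}
for every diagram $\lambda$ of $\chi$. In particular $ab\leq d$.

To obtain equality we estimate the character values. For a partition $\nu$ with $k$ parts, let $M_\nu$ be the sum of $\xi_{i_1}^{\nu_1}\cdots\xi_{i_k}^{\nu_k}$ over all sequences of distinct indices. For a set partition $\pi$ of the $c$ cycles of $z$, let $\pi z$ be obtained by adding the cycle lengths within each block. Sorting the terms of $p_z$ according to coincident indices gives
\begin{equation}
 \chi(z)=\sum_\pi\chi[M_{\pi z}] .
 \label{expand}
\end{equation}
The inverse relation is $M_\nu=\sum_{g\in{\rm S}_k}\sgn(g)\,p_{g\nu}$, where the parts of $\nu$ are added along the cycles of $g$. Hence
\begin{equation}
 |\chi[M_\nu]|\leq\sum_{g\in{\rm S}_k}d^{c(g)}
 =d(d+1)\cdots(d+k-1)\leq(2d)^k\qquad(k\leq d).
 \label{coef}
\end{equation}
The Schur expansion of $M_\nu$ involves only diagrams dominated by $\nu$~\cite{Macdonald}. If $\chi[M_\nu]\neq0$, there is therefore a diagram $\lambda$ of $\chi$ such that
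\begin{equation}
 \sum_{i>j}\nu_i\leq\sum_{i>j}\lambda_i\qquad\mbox{for all } j .
 \label{dominance}
\end{equation}
In particular, $\nu$ has no more parts than $\lambda$ has rows. If $\lambda$ has at most $j$ long rows, the right-hand side is at most $d^2$.

Let ${\cal P}_j$ consist of the set partitions of $c$ objects which have at most $d$ blocks, and in which $j$ or fewer blocks cover all but at most $d^2$ objects. Choosing the uncovered objects and assigning a block label to every object gives, for $0<\varepsilon\leq1$,
\begin{equation}
 |{\cal P}_j|\leq\sum_{s\leq\min(c,\,d^2)}\binom cs d^{\,s}j^{\,c-s}
 \leq(d/\varepsilon)^{d^2}(j+\varepsilon)^c .
 \label{count}
\end{equation}
By (\ref{dominance}), only members of ${\cal P}_a$ contribute to (\ref{expand}), and only members of ${\cal P}_b$ to the corresponding sum for $\psi$.

Suppose that $ab\leq d-1$, and take $\varepsilon=1/(4d)$. Since $a+b\leq ab+1\leq d$, we have $(a+\varepsilon)(b+\varepsilon)\leq d-\frac12$. At the identity, (\ref{coef}) and (\ref{count}) then give
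\begin{equation}
 d^n=\chi(1)\psi(1)\leq(2d)^{2d+4d^2}\left(d-\tfrac12\right)^n
 \leq(2d)^{2d+4d^2}e^{-n/(2d)}\,d^n ,
\end{equation}
which is false for $n\geq C_1md^3$. Hence $ab=d$, and $a$ and $b$ are powers of two. We define
\begin{equation}
 u(z)=\frac{\chi(z)}{a^c}=\frac{b^c}{\psi(z)}\ \in\ \pm2^{\bZ}.
\end{equation}

By (\ref{rows}), a diagram of $\chi$ with $a$ long rows now has no further rows. Every $\pi$ contributing to (\ref{expand}) therefore has at most $a$ blocks or belongs to ${\cal P}_{a-1}$. There are at most $a^c$ partitions of the first kind. Taking $\varepsilon=1$ in (\ref{count}), we get $|u|\leq(2d)^d(1+d^{d^2})$. The same argument for $\psi$ bounds $|1/u|$. Thus all values of $u$ lie in $2^{-t_0}\bZ$ for an integer $t_0=O(md^2)$.

We can now exclude diagrams with more than $a$ rows. The trace of the antisymmetrizer on $a+1$ letters is proportional to
\begin{equation}
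 Z=\sum_{g\in{\rm S}_{a+1}}\sgn(g)\,\chi(g)
  =\chi\bigl[M_{(1^{a+1})}\,p_1^{\,n-a-1}\bigr].
\end{equation}
Each $g$ in this sum has at least $n-a$ cycles in S$_n$, so $Z$ is an integer multiple of $2^{-t_0}a^{n-a}$. On the other hand, the last expression is the part of (\ref{expand}), with $z=(1^n)$, in which $\pi$ separates the first $a+1$ letters. Such a $\pi$ has more than $a$ blocks and contributes only if it lies in ${\cal P}_{a-1}$. With $\varepsilon=1/2$ we obtain
\begin{equation}
 |Z|\leq(2d)^{d+d^2}\left(a-\tfrac12\right)^n
 \leq(2d)^{d+d^2}e^{-n/(2d)}\,a^n<2^{-t_0}a^{n-a}.
\end{equation}
Hence $Z=0$. The argument applies equally to $\psi$, and we conclude that {\it the diagrams of $\chi$ have at most $a$ rows and those of $\psi$ at most $b$ rows, where $ab=d$.}

Equations (\ref{expand}) and (\ref{coef}) now give the better bounds $|u|\leq(2d)^a$ and $|1/u|\leq(2d)^b$. Exchanging the characters if necessary, we assume that $a\leq b$. Then
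\begin{equation}
 2^{-t}\leq|u(z)|\leq2^t,\qquad t=(m+1)b ,
 \label{bounded}
\end{equation}
where $t$ does not depend on the rank.

\section{Higher dimensions: congruences and unique factorization}
It remains to show that $u$ is constant. This is clear for $a=1$, so let $a\geq2$. We regard $\chi$ as a linear form on the part of degree $n$ of the ring ${\cal R}=\bC[e_1,\dots,e_a]$ of symmetric polynomials in $a$ variables. With $P_l=p_l/a$, we have $\chi[P_z]=u(z)$.

For an odd prime $q$, put
\begin{equation}
 F_{q,l}=P_l^{\,q}-P_{ql}=a^{-q}\left(p_l^{\,q}-a^{q-1}p_{ql}\right).
\end{equation}
The coefficients of this polynomial lie in $q\bZ[\frac12]$. The bound (\ref{bounded}) turns the resulting congruences for $u$ into equalities, in two ways.

First, let $\nu$ be any partition such that $F_{3,l}^{\,4t}P_\nu$ has degree $n$. The number $\chi[F_{3,l}^{\,4t}P_\nu]$ lies in $3^{4t}\bZ[\frac12]$ and is a sum of $2^{4t}$ terms $\pm u(z)$. After multiplication by $2^t$ it is an integer which is divisible by $81^t$ and has modulus at most $64^t$. It therefore vanishes.

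Second, choose an odd prime $q$ which does not divide $\prod_{j=1}^{2t}(4^j-1)$. This product is less than $2^{2t(2t+1)}$, so Chebyshev's lower bound for the product of the primes allows us to take $q=O(t^2)$. The number $\chi[F_{q,l}P_\nu]$ is a difference of two values of $u$. Their ratio is $\pm2^j$ with $|j|\leq2t$, and it is congruent to 1 modulo $q$. By the choice of $q$ the ratio is 1, and the difference vanishes.

Consequently $\chi$ annihilates the part of degree $n$ of the homogeneous ideal
\begin{equation}
 {\cal I}=\bigl(\,F_{3,l}^{\,4t}\ \ (1\leq l\leq2a^3),\quad
 F_{q,l}\ \ (1\leq l\leq a)\,\bigr)\subset{\cal R}.
\end{equation}
Its generators have degree at most $\Delta=\max(24ta^3,\,qa)$. Since $a\leq\sqrt d$, we have $a\Delta=O(md^{5/2}+m^2d^2)$, and we may assume that $n\geq a\Delta$. The first set of generators will locate the zeros of ${\cal I}$, and the second will show that they have no multiplicity.

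Let $\xi\neq0$ be a zero of ${\cal I}$. Let $\omega$ be the measure on the multiplicative group $\bC^\times$ which puts mass $1/a$ at each nonzero $\xi_i$. Its moments are the $P_l$. The threefold convolution of $\omega$ and the image of $\omega$ under $\zeta\mapsto\zeta^3$ have the same moments of orders $1,\dots,2a^3$. Together they have at most $2a^3$ atoms, so they coincide by the Vandermonde determinant. Comparing total masses shows that $\omega$ has mass 1. Also, $P_l^3=P_{3l}$ now holds for all $l$.

Rescale $\xi$ so that the support $S$ of $\omega$ contains 1. The product sets satisfy
\begin{equation}
 S\subset SS\subset SSS=\{\zeta^3:\zeta\in S\},
\end{equation}
and counting elements forces equality throughout. Thus $S$ is the group of $r$-th roots of unity for some $r$ prime to 3. If $j\geq1$ and $3^j\equiv1\pmod r$, then $P_l^{3^j}=P_{3^jl}=P_l$, so $|P_l|$ is 0 or 1. When $r\nmid l$, the function $\zeta^l$ is not constant on $S$, and $|P_l|<1$. Therefore
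\begin{equation}
 P_l=1\quad(r\mid l),\qquad P_l=0\quad(r\nmid l).
 \label{zeros}
\end{equation}
It follows that each $r$-th root of unity occurs $a/r$ times among the $\xi_i$. In particular, $r$ is a power of two, and the zeros of ${\cal I}$ in $\bC^a$ form finitely many lines.

Next we compute the tangent space of ${\cal R}/{\cal I}$ at the point (\ref{zeros}). Let $\partial:{\cal R}\to\bC$ be a derivation at this point which annihilates ${\cal I}$, and put $w_l=\partial P_l/l$. These numbers determine $\partial$. Differentiating the logarithm of $E(y)=\prod_i(1-\xi_iy)$ gives
\begin{equation}
 \sum_{l\geq1}w_l\,y^l=-\frac{\partial E(y)}{a\,(1-y^r)^{a/r}},
 \qquad \deg\partial E\leq a .
\end{equation}
Hence $w_l=Q_j(l)$ for $l\geq1$ and $l\equiv j\pmod r$, with polynomials $Q_j$ of degree less than $a/r$. The conditions $\partial F_{q,l}=0$ read
\begin{equation}
 w_{ql}=w_l\quad(r\mid l),\qquad w_{ql}=0\quad(r\nmid l),\qquad 1\leq l\leq a .
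\end{equation}
Each residue class contains $a/r$ of these values of $l$. The first condition thus gives $Q_0(qy)=Q_0(y)$ identically, so $Q_0$ is constant. Multiplication by the odd number $q$ permutes the nonzero classes, so the second gives $Q_j=0$ for $j\neq0$. The tangent space has dimension at most one. Since the point lies on a curve of zeros, the local ring is regular, and hence reduced. By homogeneity this holds at every zero other than the origin.

Now take any cycle type $z$ and consider
\begin{equation}
 f=P_z-P_1^{\,n}.
\end{equation}
This polynomial vanishes at (\ref{zeros}) when $r=1$. When $r>1$, the number $r$ is even, while $z$ has an odd part because $n$ is odd. Both terms then vanish. So $f$ is zero in every local ring of ${\cal R}/{\cal I}$ away from the origin, and its class is annihilated by a power of each $e_i$. Let ${\cal J}$ be the ideal generated by ${\cal I}$ in $\bC[\xi_1,\dots,\xi_a]$. The only common zero of the $e_i$ is $\xi=0$. By the Nullstellensatz, every linear form $L$ therefore has a power with $L^Nf\in{\cal J}$.

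The power of $L$ can be cancelled by a degree bound of the Macaulay--Lazard type~\cite{Lazard}, which we derive in the form needed. Subscripts denote homogeneous parts. The common zeros of ${\cal J}_\Delta$ form finitely many lines, so ${\cal J}_\Delta$ contains a regular sequence of length $a-1$. Let ${\cal A}$ be the quotient of the polynomial ring by this sequence, and let $\bar{\cal J}$ be the image of ${\cal J}$. A general $L$ is not a zero divisor in ${\cal A}$, and the complete intersection ${\cal A}/L{\cal A}$ vanishes above degree $(a-1)(\Delta-1)$. Hence, for $k\geq a\Delta$,
\begin{equation}
 \bar{\cal J}_{k+1}=\bar{\cal J}_\Delta\,{\cal A}_{k+1-\Delta}
 =L\,\bar{\cal J}_\Delta\,{\cal A}_{k-\Delta}=L\,\bar{\cal J}_k .
\end{equation}
As $n\geq a\Delta$, we can cancel the factors $L$ one at a time, and $f\in{\cal J}$. Averaging over permutations of the variables gives $f\in{\cal I}$.

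We obtain $u(z)-u(1^n)=\chi[f]=0$. Thus $\chi=k\varphi_a$ with $k>0$, and evaluation on an $n$-cycle shows that $k$ divides $d$. This proves that {\it for odd $n\geq C_1md^3$ every factor has standard character, and the prime factorizations of $A_n$ and $A_{in}$ are unique.}

\section{Exceptional factorizations of low rank}
The factors in (\ref{standard}) are prime in every dimension, by the case $d=2$ of \S 3. A factor with nonstandard character therefore leads, after refinement, to a second prime factorization. If it lies in $A_{in}$, uniqueness fails for both $A_{in}$ and $A_n$. Every standard character satisfies $x_3=x_2^2$, and the examples below violate this relation.

For $n=3$, list a character by its values on the identity, a transposition and a 3-cycle. The irreducible characters are ${\bf 1}=(1,1,1)$, ${\bf 1}'=(1,-1,1)$ and ${\bf 2}=(2,0,-1)$. For $D=6$ the character of $A_3$ splits as
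\begin{equation}
 \begin{array}{lll}
 (512,64,8)&=&(4,2,4)\,(128,32,2)\\
 \noalign{\vskip 0.15cm}
 &=&(3\cdot{\bf 1}+{\bf 1}')\,(38\cdot{\bf 1}+6\cdot{\bf 1}'+42\cdot{\bf 2}),
 \end{array}
\end{equation}
and for $D=8$ the character of $A_{in}$ splits as
\begin{equation}
 \begin{array}{lll}
 (256,16,1)&=&(8,2,-1)\,(32,8,-1)\\
 \noalign{\vskip 0.15cm}
 &=&(2\cdot{\bf 1}+3\cdot{\bf 2})\,(9\cdot{\bf 1}+{\bf 1}'+11\cdot{\bf 2}).
 \end{array}
\end{equation}
Multiplying the second characters by powers of $2\varphi_2$ and of $\varphi_2$, respectively, extends these examples to all higher dimensions. Together with \S 3, this proves the first assertion of (III).

For larger rank, let $d\geq8$, $a=d/4$ and $N=2a$. Let $\tau$ be the diagonal $N\times N$ matrix with $3N/4$ entries $1$ and $N/4$ entries $-1$. Define two ring homomorphisms on symmetric functions by
\begin{equation}
 \theta_1(p_l)={\rm Tr}\,\tau^l=
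 \begin{cases} a & (l\ {\rm odd})\\ 2a & (l\ {\rm even}),\end{cases}
 \qquad
 \theta_2(p_l)=
 \begin{cases} 4 & (l\ {\rm odd})\\ 2 & (l\ {\rm even}).\end{cases}
\end{equation}
The class functions
\begin{equation}
 \chi(z)=\theta_1(p_z)/a,\qquad \psi(z)=\theta_2(p_z)/4
\end{equation}
satisfy $\chi\psi=\varphi_d$, and $\psi$ has $y_2=1/8$ and $y_3=1/16$. We must show that the multiplicities $\theta_1(s_\lambda)/a$ and $\theta_2(s_\lambda)/4$ are nonnegative integers.

The function $\theta_2(p_z)$ is the character of S$_n$ on the graded tensor power of a space with three even basis vectors and one odd one~\cite{BereleRegev}. So the numbers $\theta_2(s_\lambda)$ are nonnegative integers. The numbers $\theta_1(s_\lambda)=s_\lambda(\tau)$ are integers as well. In Newton's identity $kh_k=\sum_{l=1}^kp_lh_{k-l}$ with $k$ odd, one of $l$ and $k-l$ is odd in every term. By induction, $a$ divides $\theta_1(h_k)$ and 4 divides $\theta_2(h_k)$ for all odd $k$. A Schur function of odd degree is an integer combination of products of the $h_k$, each containing an odd index. This proves integrality.

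It remains to prove that $s_\lambda(\tau)>0$ when $N/n$ is large. Let $v$ be a unit highest weight vector of weight $\lambda$ for U$(N)$ in $(\bC^N)^{\otimes n}$. It lies in $(\bC^n)^{\otimes n}$, so Schur's lemma gives
\begin{equation}
 \frac{s_\lambda(\tau)}{s_\lambda(1,\dots,1)}
 =\int_{{\rm U}(N)}\langle v,\,K_g^{\otimes n}v\rangle\,dg ,
 \label{haar}
\end{equation}
where $K_g$ is the upper left $n\times n$ block of $g^{-1}\tau g$ and $dg$ is the normalized Haar measure.

For a fixed unit vector $w\in\bC^n$, the quantity $\langle w,K_gw\rangle$ is a 2-Lipschitz function of the uniformly distributed unit vector $gw$, with mean $1/2$. By L\'evy's concentration inequality~\cite{Vershynin}, it differs from its mean by more than $1/8$ with probability at most $2e^{-c_0N}$, where $c_0>0$ is absolute. The unit sphere of $\bC^n$ has a $\frac14$-net of at most $81^n$ points, and the norm of a Hermitian matrix is at most twice the largest modulus of its quadratic form on such a net. Hence all eigenvalues of $K_g$ are at least $1/4$, except with probability at most $\eta=2\cdot81^ne^{-c_0N}$.

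The integrand in (\ref{haar}) is always at least $-1$. The integral is therefore at least $4^{-n}(1-\eta)-\eta$, which is positive once $d=2N\geq C_2n$ with a suitable absolute constant. Thus {\it for every odd $n$ with $3\leq n\leq d/C_2$ the internal algebra has inequivalent prime factorizations.} This completes the proof of (III).

\section{Discussion}
In four dimensions, closure under permutations of the spinor indices fixes the factorization (\ref{four}). The number of internal factors is two, and the two have the same multiplet pattern. The duality of family and color in~\cite{Sogami1} is therefore independent of the Pauli algebras used to construct them. Once one multiplet of three colors is required, \S 4 forces $n=3$. There is then exactly one further color mode, available for the leptons, and a faithful system of family modes consists of a trio and a fourth family.

The same result limits the formalism. In~\cite{Sogami1,Sogami2} electroweak isospin is supplied by introducing more than one triplet field. Raising the rank cannot replace this step with an additional factor. For every odd $n$, the only factors in $A_{in}$ have the characters $1$, $\varphi_2$ and $\varphi_4$. None of them is a $2\times2$ matrix algebra, and three commuting internal factors do not exist. This statement concerns tensor factors, and does not exclude an $\mathfrak{su}(2)$ acting on only some of the modes. In six dimensions, by contrast, there are exactly three internal primes for every odd rank.

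The full permutation group is needed. If only the cyclic subgroup of S$_3$ is imposed, $W$ becomes the tensor square of the two dimensional representation, and $\End W$ splits further.

Our results do not decide which of the two internal factors is gauged as color, since an invariant unitary exchanges them. Nor do they restrict the Yukawa kernels, and we make no statement on the fit of quark masses in~\cite{Sogami1}. In higher dimensions the rank beyond which the factorization is always unique lies between constant multiples of $d$ and $d^3\log_2d$, so its logarithm is of the order of $D$. Its exact order in $d$ remains open.

\section*{References}
\begin{thebibliography}{99}
\bibitem{Sogami1} Sogami I S 2012 Algebraic description of external and internal attributes of fundamental fermions {\it J. Phys.: Conf. Ser.} {\bf 343} 012113 (arXiv:1202.5646)
\bibitem{Sogami2} Sogami I S 2015 Unified description of quarks and leptons in a multi-spinor field formalism, arXiv:1512.09283
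\bibitem{Haiman} Haiman M D 1994 Conjectures on the quotient ring by diagonal invariants {\it J. Algebraic Combin.} {\bf 3} 17
\bibitem{ItoOkada} Ito Y and Okada S 2015 On the existence of generalized parking spaces for complex reflection groups, arXiv:1508.06846
\bibitem{Rajan} Rajan C S 2004 Unique decomposition of tensor products of irreducible representations of simple algebraic groups {\it Ann. of Math.} {\bf 160} 683
\bibitem{Macdonald} Macdonald I G 1995 {\it Symmetric Functions and Hall Polynomials} 2nd edn (Oxford: Oxford University Press) chapter I
\bibitem{Dvir} Dvir Y 1993 On the Kronecker product of $S_n$ characters {\it J. Algebra} {\bf 154} 125
\bibitem{Lazard} Lazard D 1983 Gr\"obner bases, Gaussian elimination and resolution of systems of algebraic equations {\it Lecture Notes in Computer Science} vol 162 (Berlin: Springer) p 146
\bibitem{BereleRegev} Berele A and Regev A 1987 Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras {\it Adv. Math.} {\bf 64} 118
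\bibitem{Vershynin} Vershynin R 2018 {\it High-Dimensional Probability} (Cambridge: Cambridge University Press) chapters 4 and 5
\end{thebibliography}

\end{document}
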